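\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textsl{#1}:\ }
\newcommand{\bA}{{\bf A}}\newcommand{\ba}{{\bf a}}
\newcommand{\bB}{{\bf B}}\newcommand{\bb}{{\bf b}}
\newcommand{\bX}{{\bf X}}\newcommand{\bx}{{\bf x}}
\newcommand{\bY}{{\bf Y}}\newcommand{\by}{{\bf y}}
\newcommand{\bZ}{{\bf Z}}\newcommand{\bz}{{\bf z}}
\newcommand{\calA}{{\cal A}}\newcommand{\calC}{{\cal C}}
\newcommand{\calD}{{\cal D}}\newcommand{\calE}{{\cal E}}
\newcommand{\calF}{{\cal F}}\newcommand{\calG}{{\cal G}}
\newcommand{\calQ}{{\cal Q}}\newcommand{\calR}{{\cal R}}
\newcommand{\calS}{{\cal S}}\newcommand{\calT}{{\cal T}}
\newcommand{\calV}{{\cal V}}\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}\newcommand{\calZ}{{\cal Z}}

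\begin{document}
\title{On the Identification Capacity of Public Watermarking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinberg and Merhav \cite{SM01} formulated watermark verification as
identification over a channel with side information. They found the
capacity when the decoder knows the covertext, and gave upper and lower
bounds for the public case, where only the encoder knows it. We determine
the capacity in the public case for every finite--alphabet memoryless
covertext and attack channel. With $X$ the covertext and $Z$ the channel
output, it is the maximum of $I(V;Z)$ over auxiliary random variables $V$
and embedding channels that satisfy $I(V;X)\le I(V;Z)$ and the distortion
constraint. The strong converse holds. We also determine the capacity with
deterministic encoders, with a secret key, and under a stealth constraint
whenever stealthy secret transmission at a positive rate is possible. All
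the converses follow from one theorem: every identification code for a
discrete memoryless channel contains an encoder which, by itself, generates
common randomness at essentially the rate of the code.
\end{abstract}

\section{Introduction}

A watermark is often meant to be recognized rather than read. An owner who
examines a suspect copy only asks whether it carries one particular mark.
This is an {\it identification} problem in the sense of Ahlswede and Dueck
\cite{AD89}. The number of marks $N$ can then grow doubly exponentially
with the block length $n$, and the rate is measured by $(\ln\ln N)/n$.

This view of watermarking is due to Steinberg and Merhav \cite{SM01}. In
their model, an encoder turns a memoryless covertext $X^n$ into a nearby
stegotext $Y^n$, a memoryless attack turns $Y^n$ into a forgery $Z^n$, and
the decoder tests $Z^n$ for a given mark. They found the capacity of the
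private system, whose decoder also knows $X^n$. For the public system, which
is the identification version of the Gel'fand--Pinsker channel \cite{GP80},
they obtained only bounds. Ahlswede and Cai \cite{AC06} later gave coding
theorems for systems with keys and with compound attacks. To our knowledge,
the capacity of the public system has remained open, even for a single known
attack channel.

The difficulty is in the converse. The known codes first let the two parties
agree on a random index, and then send a short tag that depends on this
index and on the mark \cite{AD89b}. Their rate is that of the {\it common
randomness} \cite{AC98} so generated. An arbitrary code need not work in
this way, and there are channel models whose identification capacity exceeds
their common randomness capacity (see \cite[Sec.~2.4]{L26}). The standard
converse tool, channel resolvability \cite{HV93}, counts the possible
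distributions of $Z^n$ by sampling the channel input, and gives the bound
$\max I(X,Y;Z)$. This bound treats the covertext as if the encoder had
chosen it. It may stay bounded away from zero as the allowed distortion
vanishes.

Our count of these distributions resembles one in Merhav's work on joint
watermarking and encryption \cite{M06}. There, each key sequence $K^n$ has
its own stegotext codebook, and Slepian--Wolf binning splits off about
$nH(K|Y)$ nats of the key that are independent of the stegotext.
Accordingly, the union of all the codebooks exceeds a single one by a factor
of only about $e^{nI(K;Y)}$. Thus a key contributes to the count only
through what the output reveals about it. We count output
{\it distributions} instead of output words. To an arbitrary encoder we
attach an artificial key $U$, given which the output distribution is close
to an entry of a small, fixed dictionary. The encoder's output is then
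described by about $e^{I(U;Z^n)}$ entries. The new point is that $U$ can be
chosen so that the channel output reveals almost as much about it as the
channel input does. This forces $I(U;Z^n)$ to be common randomness.

We present the results in three steps. The first is the public system of
\cite{SM01}, with randomized or deterministic encoders. In the second, we
add a key that may depend on the covertext, a noiseless side link, and
encryption. In the third, the very existence of the transmission must be
hidden from a warden. This is identification under semantic effective
secrecy, for which the bounds of Ibrahim {\it et al.}\ \cite{I25} meet for
more capable channels but leave a gap in general. In all three steps, the
contribution is the converse. The direct parts use the known constructions
\cite{AD89b,SM01,AC06,I25}, and are included for completeness.

Several tools in the converse come from other fields. The artificial key is
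the starting point of a Langevin diffusion whose potential is smoothed by a
Moreau envelope, a smoothing used for sampling in \cite{DMP18}. That such a
diffusion soon has small relative Fisher information, even if it does not
mix, is the theme of \cite{B22}, and the transfer of this property to the
components of a mixture follows \cite{L24}. Lipschitz functions are counted
through Hermite expansions, as in \cite{BK25}. We also use the link between
large eigenvalues and slowly spreading random walks \cite{ABS15}, change of
measure \cite{TW20}, and Maurey's sampling argument \cite{P81}.

Section 2 fixes notation. Section 3 states the result for the first step.
Section 4 states the other two, together with the general theorem behind
them. The converse parts are proved in Section 5 and the direct parts in
Section 6. The dictionary is constructed in the Appendix.

\section{Notation Conventions}

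Random variables (RV's), their values and their alphabets are written in
capital, lower case and calligraphic letters, respectively. All source and
channel alphabets are finite. Boldface letters are $n$--vectors, so that
$\bX=X^n=(X_1,\ldots,X_n)$, and $X_i^j=(X_i,\ldots,X_j)$. Logarithms are
natural, $h$ is the binary entropy function, $d_H$ is the Hamming distance,
and $[x]_+=\max\{x,0\}$.

A discrete memoryless channel (DMC) $W$ from $\calA$ to $\calZ$ acts on
vectors by $W(\bz|\ba)=\prod_tW(z_t|a_t)$. For a probability mass function
(PMF) $P$ on $\calA^n$, the output PMF is denoted by $PW$. Divergence and
conditional divergence are written $D(P\|Q)$ and
$D(P_{\bZ|\bA}\|W|P_{\bA})$. ``For large $n$'' means beyond a threshold that
depends only on the channel and on the constants in the statement, and not
on any input PMF. Since $[-x]_+\le e^{-x}$, every RV $\zeta$ satisfies
\begin{equation}\label{pos}
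Ee^{-\zeta}\le1\quad\Longrightarrow\quad
E[-\zeta]_+\le1\ \mbox{ and }\ E[\zeta]_+\le E\zeta+1.
\end{equation}

\section{Problem Definition and Main Result for Step 1}

The covertext $\bX$ is i.i.d.\ with a strictly positive PMF $P_X$. The
forgery is produced by a DMC $P_{Z|XY}$. In watermarking this channel
depends only on $Y$, but we allow the general Gel'fand--Pinsker form. The
distortion measure $d:\calX\times\calY\to[0,\infty)$ satisfies
$\min_yd(x,y)=0$ for every $x$.

An $(n,N,D,\lambda_1,\lambda_2)$ code assigns to each mark
$m\in\{1,\ldots,N\}$ an encoder, that is, a conditional PMF of $\bY$ given
$\bX$, and an acceptance set $\calE_m\subseteq\calZ^n$, such that:
\begin{itemize}
\item[1.] For every mark, $\sum_td(X_t,Y_t)\le nD$ with probability one.
\item[2.] If $m$ is embedded, then $\Pr\{\bZ\notin\calE_m\}\le\lambda_1$.
\item[3.] If $m'\ne m$ is embedded, then $\Pr\{\bZ\in\calE_m\}\le\lambda_2$.
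\end{itemize}
Throughout, $D$, $\lambda_1$ and $\lambda_2$ are fixed positive numbers with
$\lambda_1+\lambda_2<1$, and $N_n$ is the largest $N$ for which a code
exists. We assume that $P_{Z|XY}(\cdot|x,y)$ depends on $y$ for at least one
$x$, as otherwise $N_n=1$.

\begin{theorem}\label{t1}
The identification capacity of the public system is
\begin{equation}\label{cap}
\lim_{n\to\infty}\frac{\ln\ln N_n}{n}=\max I(V;Z),
\end{equation}
where the maximum is over all PMF's $P_XP_{VY|X}P_{Z|XY}$, with
$|\calV|\le|\calX|\cdot|\calY|+1$, that satisfy:
\begin{itemize}
\item[(a)] $I(V;X)\le I(V;Z)$.
\item[(b)] $Ed(X,Y)\le D$.
\end{itemize}
If the encoders must be deterministic, the limit is $\max I(V;X)$ over the
same set.
\end{theorem}

The limit does not depend on $\lambda_1$ and $\lambda_2$, so the strong
converse holds. Condition (a) says that a Gel'fand--Pinsker codeword can be
decoded. Its index carries $I(V;X)$ nats per symbol drawn from the
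covertext, and $I(V;Z)-I(V;X)$ nats chosen by the encoder. A deterministic
encoder keeps only the first part.

As an example, let $X$ be a fair bit, let $d$ be the Hamming distortion, and
let the attack flip $Y$ with probability $1/4$. Put
$\phi(a)=\ln2-h((1-a)/2)$. The resolvability bound is $\phi(1/2)$ for every
$D$, whereas (\ref{cap}) equals
\begin{equation}\label{ex}
\min\{1,4D\}\cdot\phi(1/2).
\end{equation}
To attain this value, with probability $\min\{1,4D\}$ let $V=Y$ be $X$
flipped with probability $1/4$, and otherwise let $Y=X$ and let $V$ be an
erasure. For the upper bound, let $\mu=2\phi(1/2)$ and
$\nu=\mu/\phi'(1/2)=0.476\ldots$. For $a,b\in[0,1]$,
$$(1+\nu)\phi(a/2)-\nu\phi(b)-\mu[a-b]_+\le0.$$
Indeed, the left side is largest at $b=\min\{a,1/2\}$. For $a\le1/2$ it is
then nonpositive because $\phi(a/2)\le\phi(a)/4$ and $\nu\ge1/3$. On
$[1/2,1]$ it is convex in $a$ and vanishes at $a=1$. Substituting
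$a=|E[(-1)^Y|V]|$ and $b=|E[(-1)^X|V]|$, and averaging, gives
$I(V;Z)\le(1+\nu)I(V;Z)-\nu I(V;X)\le2\mu D$. Together with
$I(V;Z)\le\phi(1/2)$, this proves (\ref{ex}).

\section{Extensions to Steps 2 and 3}

In Step 2, the encoder and the decoder share a key $K^n$, where the pairs
$(X_t,K_t)$ are i.i.d.\ with an arbitrary PMF $P_{XK}$, as in \cite{M06}.
The encoder may also send one symbol $Y_t'\in\calY'$ per covertext symbol
over a noiseless link. We put $R_0=\ln|\calY'|$. Keys of both kinds are
considered in \cite{AC06}; we do not treat the compound attacks studied
there.

\begin{theorem}\label{t2}
In the system with a key,
$$\lim_{n\to\infty}\frac{\ln\ln N_n}{n}=H(K)+R_0+\max I(V;Z|K),$$
where the maximum is over all PMF's $P_{XK}P_{VY|XK}P_{Z|XY}$, with $\calV$
finite, that satisfy:
\begin{itemize}
\item[(a)] $I(V;X|K)\le I(V;Z|K)+R_0$.
\item[(b)] $Ed(X,Y)\le D$.
\end{itemize}
If $H(K)>0$, the limit is unchanged when the PMF's of $(\bY,\bY')$ under any
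two marks are required to be within a given $\epsilon>0$ in $L_1$ distance.
\end{theorem}

The key thus acts as side information, as common randomness and as a cipher
key, and the last of these uses costs no rate.

In Step 3, the encoder observes no covertext and there is no distortion
constraint. It chooses a PMF of $\bY$ for each mark, and a DMC $P_{XZ|Y}$
delivers $\bZ$ to the decoder and $\bX$ to a warden. What the warden sees
must look like an innocent source with a prescribed PMF $P_X$. Requirement 1
is therefore replaced by
\begin{equation}\label{stealth}
D(P_{\bX|m}\|P_X^n)\le\delta_0\quad\mbox{for every mark }m,
\end{equation}
where $\delta_0>0$ is fixed. For small $\delta_0$, this hides both the mark
and its presence. Call a PMF $P_{VY}P_{XZ|Y}$ {\it innocent} if its
$X$--marginal is $P_X$.

\begin{theorem}\label{t3}
Suppose that some innocent PMF has $I(V;X)<I(V;Z)$. Then, under
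(\ref{stealth}),
$$\lim_{n\to\infty}\frac{\ln\ln N_n}{n}=\max I(V;Z),$$
where the maximum is over all innocent PMF's with $|\calV|\le|\calY|+1$ and
$I(V;X)\le I(V;Z)$. Without the supposition, this maximum is still an upper
bound on the limit superior.
\end{theorem}

Each of these systems is a DMC whose input distributions are restricted. In
Step 1, for instance, the input is $(\bX,\bY)$ and the marginal of $\bX$ is
prescribed. Our last theorem applies whatever the restriction may be,
because it finds common randomness in one of the code's own input
distributions.

\begin{theorem}\label{t4}
Let $W$ be a DMC from $\calA$ to $\calZ$, and let $R\ge0$, $\eta>0$ and
$0<\epsilon<1-\lambda_1-\lambda_2$. The following holds for large $n$. Let
$P_1,\ldots,P_N$ be PMF's on $\calA^n$, with $N\ge\exp\{e^{n(R+\eta)}\}$,
and let the sets $\calE_m$ satisfy $P_mW(\calE_m)\ge1-\lambda_1$ and
$P_{m'}W(\calE_m)\le\lambda_2$ for all $m'\ne m$. Then there are an index
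$m$, a set $\calG\subseteq\calA^n$ and a function $L$ on $\calG$ such that:
\begin{itemize}
\item[(a)] $P_m(\calG)\ge1-\lambda_1-\lambda_2-\epsilon$.
\item[(b)] If $\bA\sim P_m(\cdot|\calG)$ is sent over $W$, then
$H(L(\bA))\ge nR$ and $H(L(\bA)|\bZ)\le n\eta$.
\end{itemize}
\end{theorem}

\section{Proof of the Converse Parts}

We first prove Theorem \ref{t4}. The main task is to show that inputs which
carry little common randomness have few distinguishable outputs (Lemma
\ref{count}). We describe such an output coarsely, within a small normalized
divergence (Lemma \ref{coarse}), and then refine the description to a small
$L_1$ distance (Lemma \ref{fine}).

\head{Keyed inputs and cells}
A {\it keyed input} is a pair $(U,\bA)$, where $\bA\in\calA^n$ and the
artificial key $U$ takes finitely many values. Its {\it true output} $\bZ$
has conditional PMF $W(\cdot|\bA)$ given $(U,\bA)$. Its {\it defect}
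relative to a PMF $P$ on $\calA^n$ is
$$\Delta_P(U,\bA)=D(P_{\bA}\|P)+I(U;\bA|\bZ)
=D(P_{\bA}\|P)+I(U;\bA)-I(U;\bZ).$$
We call $P$ {\it $(R,\eta)$--poor} if every keyed input with
$\Delta_P(U,\bA)\le n\eta$ has $I(U;\bA)\le nR$. A nonempty subset $\calC$
of the support of $P$ is an {\it $\eta$--cell} of $P$, with {\it witness}
$Q$ (a PMF on $\calZ^n$), if
\begin{equation}\label{cell}
\sum_{\bz}W(\bz|\ba)\ln\frac{PW(\bz)}{P(\calC)Q(\bz)}\le n\eta
\quad\mbox{for all }\ba\in\calC.
\end{equation}
Roughly speaking, a cell is a set of inputs that can be recognized from the
output.

\begin{lemma}\label{couple}
If $D(P_{\tilde\bZ|U\bA}\|W|P_{U\bA})\le n\delta$ with $\delta\le1/4$, then
a true output $\bZ$ can be constructed jointly with $(U,\bA,\tilde\bZ)$ so
that $Ed_H(\bZ,\tilde\bZ)\le n\sqrt\delta$ and
$$I(U;\bZ)\ge I(U;\tilde\bZ)-n[h(\sqrt\delta)+\sqrt\delta\ln|\calZ|].$$
\end{lemma}

\pf By Marton's inequality \cite{Ma86}, any PMF $\nu$ can be coupled with a
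product PMF $\mu$ at expected Hamming distance at most
$\sqrt{nD(\nu\|\mu)/2}$. Apply this for each value of $(U,\bA)$ and use
Jensen's inequality. Fano's inequality, applied to each letter, then bounds
$H(\tilde\bZ|\bZ)$. \epf

The next lemma supplies the artificial key. It is proved in the Appendix.

\begin{lemma}\label{dict}
For every DMC $W$ and $\delta>0$, there are sets $\calD_n$ of PMF's on
$\calZ^n$, with $\ln|\calD_n|$ bounded by a polynomial in $n$, such that for
every PMF $P$ on $\calA^n$ there are a keyed input and PMF's $Q_u\in\calD_n$
with
\begin{equation}\label{key}
\Delta_P(U,\bA)+\sum_uP_U(u)D(P_{\bZ|U=u}\|Q_u)\le n\delta.
\end{equation}
\end{lemma}

\begin{lemma}\label{cells}
For all $\gamma,\eta>0$ there is $\delta>0$ such that the following holds
for large $n$. If a keyed input and arbitrary PMF's $\{Q_u\}$ satisfy
(\ref{key}), then the support of $\bA$ contains $\eta$--cells $\calC$ and
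$\calC'$ of $P$, with witnesses among the $Q_u$, such that
$$P(\calC)\ge e^{-I(U;\bA)-n\gamma},\qquad
P(\calC')\le e^{-I(U;\bA)+n\gamma}.$$
\end{lemma}

\pf Write $I=I(U;\bA)$ and $c=\ln|\calA|$, and define the RV's
$$\imath=\ln\frac{P_{\bA|U}(\bA|U)}{P(\bA)},\qquad
\jmath=\imath+\sum_{\bz}W(\bz|\bA)\ln\frac{PW(\bz)}{Q_U(\bz)}.$$
Then $E\imath=I+D(P_{\bA}\|P)$, and $E\jmath$ equals the left side of
(\ref{key}) minus $D(P_{\bZ}\|PW)$. Also $Ee^{-\imath}\le1$ and, by Jensen's
inequality,
$$Ee^{-\jmath}\le\sum_{u,\ba,\bz}P_U(u)P(\ba)W(\bz|\ba)
\frac{Q_u(\bz)}{PW(\bz)}\le1.$$
Hence $E[\jmath]_+\le n\delta+1$ and $E[-\imath]_+\le1$, by (\ref{pos}).
Furthermore,
$$\imath-nc\le\ln\frac{P_{\bA}(\bA)}{P(\bA)}
+\ln\frac{1}{|\calA|^nP_{\bA}(\bA)},$$
and (\ref{pos}), applied to each term, gives $E[\imath-nc]_+\le n\delta+2$.
Let $\bar\imath$ be $\imath$ clipped to $[0,nc]$. For $n\ge3/\delta$ we
obtain $E|\imath-\bar\imath|\le2n\delta$ and $|E\bar\imath-I|\le3n\delta$,
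and the event
\begin{equation}\label{good}
\jmath\le n\sqrt\delta,\qquad|\imath-\bar\imath|\le n\sqrt\delta
\end{equation}
has probability at least $1-4\sqrt\delta$.

By Markov's inequality, each of the events
$\{\bar\imath\le E\bar\imath+n\gamma/2\}$ and
$\{\bar\imath\ge E\bar\imath-n\gamma/2\}$ has probability at least
$p_0=\gamma/(2c+\gamma)$. Intersect either one with (\ref{good}). For small
$\delta$, the intersection has probability at least $p_0/2$, and
$\lfloor\imath\rfloor$ takes $O(n)$ values on it. So there are a value $u$,
an integer $j$ and a set $\calC$ with $P_{\bA|U}(\calC|u)\ge n^{-2}$, such
that for every $\ba\in\calC$ the pair $(u,\ba)$ lies in the intersection and
has $\lfloor\imath\rfloor=j$. It follows that
$$n^{-2}e^{-j-1}\le P(\calC)\le e^{-j}.$$
With the witness $Q_u$, the left side of (\ref{cell}) is
$\jmath-\imath-\ln P(\calC)\le n\sqrt\delta+1+2\ln n$. The first choice of
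event gives $j\le I+n(\gamma/2+3\delta+\sqrt\delta)$, and the second gives
$j\ge I-n(\gamma/2+3\delta+\sqrt\delta)-1$. For small $\delta$, these are
the two required cells. \epf

\head{The coarse description}
We now keep only as many values of the artificial key as the output can
resolve.

\begin{lemma}\label{coarse}
Fix a DMC $W$, $R\ge0$ and $\eta,\gamma,\theta>0$. For large $n$ there is a
set $\calQ$ of PMF's, with $\ln|\calQ|\le e^{n(R+2\gamma)}$, such that every
$(R,\eta)$--poor $P$ satisfies $D(PW\|Q)\le n\theta$ for some $Q\in\calQ$.
\end{lemma}

\pf Take $\delta\le\eta$ from Lemma \ref{cells} for the parameters $\gamma$
and $\theta/2$. Take $\calD_n$ from Lemma \ref{dict} for $\delta/2$, and add
the uniform PMF to it. Let $\ell=\lceil e^{n(R+\gamma)}\rceil$, and let
$\calQ$ consist of the averages of all lists of $2\ell$ members of
$\calD_n$. Then $\ln|\calQ|\le2\ell\ln|\calD_n|\le e^{n(R+2\gamma)}$.

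Given $P$, remove disjoint cells one at a time, as long as the remaining set
$\calR$ has $P(\calR)\ge1/n$. To find the next cell, apply Lemma \ref{dict}
to $P(\cdot|\calR)$. The resulting keyed input is supported in $\calR$. It
satisfies (\ref{key}) relative to $P$, since replacing $P(\cdot|\calR)$ by
$P$ adds at most $\ln n$ to the defect. As $P$ is poor, $I(U;\bA)\le nR$.
Lemma \ref{cells} then gives a $(\theta/2)$--cell $\calC_i\subseteq\calR$
with $P(\calC_i)\ge1/\ell$ and a witness $Q_i\in\calD_n$.

When the process stops, list each $Q_i$ exactly
$\lfloor\ell P(\calC_i)\rfloor$ times, and fill the list up to length
$2\ell$ with the uniform PMF. Its average satisfies $Q\ge P(\calC_i)Q_i/4$
for every $i$, and $Q\ge|\calZ|^{-n}/2$. Therefore
\begin{eqnarray*}
D(PW\|Q)&=&\sum_{\ba}P(\ba)\sum_{\bz}W(\bz|\ba)\ln\frac{PW(\bz)}{Q(\bz)}\\
&\le&\frac{n\theta}{2}+\ln4+\frac{n\ln|\calZ|+\ln2}{n}\ \le\ n\theta,
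\end{eqnarray*}
where we used (\ref{cell}) inside the cells and the second bound on $Q$
outside them. \epf

\head{A slightly better channel}
The coarse description will be applied to a channel slightly better than
$W$. The noise that leads from its output back to $\bZ$ will allow the
refinement. Fix $\tau\in(0,1)$ and regard $\calA$ and $\calZ$ as disjoint.
Let $\calT$ contain each position with probability $\tau$, independently of
everything else. Put $B_t=A_t$ for $t\in\calT$, and $B_t=Z_t$ otherwise. We
call the DMC from $(\bA,\bZ)$ to $\bB$ the {\it revealing channel}, and
denote the DMC from $\bA$ to $\bB$ by $W_\tau$. Then $\bA\to\bB\to\bZ$ is a
Markov chain. Its second link is the DMC $W'$ that applies $W$ to letters of
$\calA$ and leaves letters of $\calZ$ unchanged.

An input PMF $P$ defines a joint PMF of $(\bA,\bB,\bZ)$, and with it a
stationary random walk. Draw $\bZ_0\sim PW$. Given $\bZ_j$, draw
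$(\bA_j,\bB_j)$ from $P_{\bA\bB|\bZ}(\cdot|\bZ_j)$, and then draw
$\bZ_{j+1}\sim W'(\cdot|\bB_j)$. On the support of $PW$, let
$$\pi_s(\bz,\bz')=\frac{\Pr\{\bZ_0=\bz,\ \bZ_s=\bz'\}}{PW(\bz)PW(\bz')}.$$

\begin{lemma}\label{walk}
Given $\eta,\gamma,\tau$, there is an integer $s$ such that for every $n$
and every $(R,\eta)$--poor $P$,
$$\Pr\{\pi_s(\bZ_0,\bZ_s)>e^{n(R+\gamma)}\}\le e^{-n/s^2}.$$
\end{lemma}

\pf Put $\alpha=1/s^2$, and let $o(1)$ denote terms that vanish as
$s\to\infty$, uniformly in $n$ and $P$. Suppose that the event has
probability above $e^{-n\alpha}$, and condition the whole walk on it. All
information quantities below refer to the conditioned law. Its divergence
from the original law is at most $n\alpha$. By the chain rule, the same is
true of every marginal and conditional divergence. With $U=\bZ_0$, the
Markov relations of the original law therefore give
\begin{equation}\label{almost}
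I(U;\bA_j,\bB_j|\bZ_j)\le n\alpha,\qquad I(U;\bZ_{j+1}|\bB_j)\le n\alpha.
\end{equation}
Let $I_j=I(U;\bZ_j)$. By (\ref{almost}),
\begin{equation}\label{mono}
I_{j+1}\le I(U;\bB_j)+n\alpha\le I_j+2n\alpha.
\end{equation}
Since $I_0\le n\ln|\calZ|$, some $j<s$ has
$I_j-I_{j+1}\le(n\ln|\calZ|)/s$. Fix this $j$, and write $(\bA,\tilde\bZ)$
for $(\bA_j,\bZ_j)$.

Apply Lemma \ref{couple} to the revealing channel, with input
$(\bA,\tilde\bZ)$ and approximate output $\bB_j$. It gives a true output
$\bB$, whose set $\calT$ is independent of $(U,\bA,\tilde\bZ)$, with
$I(U;\bB)\ge I(U;\bB_j)-n\,o(1)$. Then
\begin{eqnarray}
I(U;\tilde\bZ|\bA,\bB)&\le&I(U;\bA,\tilde\bZ|\bB)\nonumber\\
&=&I(U;\bA,\tilde\bZ)-I(U;\bB)\nonumber\\
&\le&I_j-I_{j+1}+n\,o(1)\ \le\ n\,o(1),\label{stall}
\end{eqnarray}
where the equality holds because $U\to(\bA,\tilde\bZ)\to\bB$ is a Markov
chain, and the next step uses (\ref{almost}) and (\ref{mono}).

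Shearer's inequality \cite{CGFS86} says that a random set which contains
each coordinate with probability $1-\tau$ retains, on average, at least a
fraction $1-\tau$ of the entropy of a vector. For a product PMF $\mu$, it
follows that the marginals on $\calT^c$ satisfy
$E_{\calT}D(\nu_{\calT^c}\|\mu_{\calT^c})\le(1-\tau)D(\nu\|\mu)$. Apply this
for each value of $(U,\bA)$, and let
$\Xi=D(P_{\tilde\bZ|U\bA}\|W|P_{U\bA})$. By the chain rule,
\begin{eqnarray*}
\tau\Xi&\le&D(P_{\tilde\bZ|U\bA\bB}\|W'|P_{U\bA\bB})\\
&=&I(U;\tilde\bZ|\bA,\bB)+D(P_{\tilde\bZ|\bA\bB}\|W'|P_{\bA\bB})
\ \le\ n\,o(1).
\end{eqnarray*}
Here the first term is bounded by (\ref{stall}). The second is at most the
divergence of $(\bA,\tilde\bZ,\bB)$ from its original law. This equals the
corresponding divergence of $(\bA,\tilde\bZ)$, which is at most $n\alpha$.

Thus $\Xi\le n\,o(1)$. By Lemma \ref{couple} and (\ref{almost}), the true
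output $\bZ$ of $(U,\bA)$ has
$I(U;\bZ)\ge I_j-n\,o(1)\ge I(U;\bA)-n\,o(1)$. Also
$D(P_{\bA}\|P)\le n\alpha$. For large $s$ the defect is therefore at most
$n\eta$, and so $I(U;\bA)\le nR$. Finally,
\begin{eqnarray*}
n(R+\gamma)&<&E\ln\pi_s(\bZ_0,\bZ_s)\\
&\le&I_s+D(P_{\bZ_0}\|PW)+D(P_{\bZ_s}\|PW)\\
&\le&I_j+2n(s+1)\alpha\\
&\le&I(U;\bA)+\Xi+2n(s+1)\alpha\ \le\ n[R+o(1)],
\end{eqnarray*}
where the first line follows from the conditioning, the second drops a
negative divergence, the third uses (\ref{mono}), and the fourth uses
$I(U;\tilde\bZ|\bA)\le\Xi$. For large $s$ this is a contradiction. \epf

\head{The fine description}
For a given $P$, let ${\sf T}f(\bz)=E[f(\bB)|\bZ=\bz]$. This is a
contraction from $L_2(PW_\tau)$ to $L_2(PW)$. Norms of functions are taken
with respect to these two PMF's.

\begin{lemma}\label{fine}
Given $R,\eta,\gamma,\tau$, there is $\theta_0>0$ such that the following
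holds for large $n$. For every $(R,\eta)$--poor $P$ there is a set $\calF$
of functions on $\calZ^n$, with $\ln|\calF|\le e^{n(R+2\gamma)}$, such that
whenever $0\le f\le e^{n\theta_0}$, some $\hat f\in\calF$ satisfies
$\|{\sf T}f-\hat f\|_1\le3e^{-n\theta_0}$.
\end{lemma}

\pf Take $s$ from Lemma \ref{walk}, and define $\theta_0$ by
$(8s+4)\theta_0=\min\{1/s^2,\gamma/2\}$. Put $F=e^{n\theta_0}$ and
$F_1=F^{4s+1}$. The transition operator of the walk is
$\Pi={\sf T}{\sf T}^*$. By the singular value decomposition,
${\sf T}f=\sum_i\sigma_ic_i\varphi_i$, where the $\varphi_i$ are
orthonormal, $\Pi\varphi_i=\sigma_i^2\varphi_i$, $0\le\sigma_i\le1$ and
$\sum_ic_i^2\le F^2$. The function
$g=\sum_{\sigma_i>F^{-2}}\sigma_i^{1-2s}c_i\varphi_i$ then satisfies
$$\|{\sf T}f-\Pi^sg\|_2\le1/F,\qquad\|g\|_2\le F_1.$$
Let $\bar\pi$ equal $\pi_s$ where $\pi_s\le e^{n(R+\gamma)}$, and zero
elsewhere. Let $\bar g(\bz)=\sum_{\bz'}PW(\bz')g(\bz')\bar\pi(\bz,\bz')$. By
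the Cauchy--Schwarz inequality and Lemma \ref{walk},
$$\|\Pi^sg-\bar g\|_1\le
E\big[|g(\bZ_s)|\cdot1\{\pi_s(\bZ_0,\bZ_s)>e^{n(R+\gamma)}\}\big]
\le F_1e^{-n/(2s^2)}\le1/F.$$
The endpoint $\bz'$ now plays the role of the key, and we keep only a random
sample of its values. The function $\bar g$ is the mean of the random
function that equals $F_1\,{\rm sgn}(g(\bz'))\,\bar\pi(\cdot,\bz')$ with
probability $PW(\bz')|g(\bz')|/F_1$, and zero with the remaining
probability. Since $\|\bar\pi(\cdot,\bz')\|_1\le1$, this random function has
squared $L_2$ norm at most $F_1^2e^{n(R+\gamma)}$. The average of
$\ell=\lceil F^2F_1^2e^{n(R+\gamma)}\rceil$ independent copies therefore has
mean square distance at most $1/F^2$ from $\bar g$. Let $\calF$ be the set
of all averages of $\ell$ functions from
$\{0\}\cup\{\pm F_1\bar\pi(\cdot,\bz')\}$. It contains a function within
$1/F$ of $\bar g$, and
$\ln|\calF|\le\ell\ln(2|\calZ|^n+1)\le e^{n(R+2\gamma)}$. \epf

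\head{Counting the outputs of poor inputs}
We combine the two descriptions.

\begin{lemma}\label{count}
Fix a DMC $W$, $R\ge0$ and $\eta,\gamma,\epsilon>0$. For large $n$, any
family of $(R,\eta)$--poor PMF's whose outputs are at pairwise $L_1$
distance at least $\epsilon$ has at most $\exp\{e^{n(R+4\gamma)}\}$ members.
\end{lemma}

\pf Choose $\eta'>0$ with $\eta'(1+2\eta^{-1}\ln|\calA|)\le\gamma$. We first
show that an average $\bar P$ of at most $e^{n\eta'}$ PMF's $P_m$, each
$(R,\eta)$--poor, is $(R+\gamma,\eta')$--poor. Let
$\Delta_{\bar P}(U,\bA)\le n\eta'$, and let $M$ be the first index that
maximizes $P_m(\bA)$. Since $M$ is a function of $\bA$ and
$P_M(\bA)\ge\bar P(\bA)$,
$$\sum_mP_M(m)D(P_{\bA|M=m}\|P_m)\le D(P_{\bA}\|\bar P)+H(M),\qquad
I(U;\bA|\bZ,M)\le I(U;\bA|\bZ),$$
where $P_M(m)=\Pr\{M=m\}$. So the keyed input conditioned on $M=m$ has
defect at most $2n\eta'$ relative to $P_m$, on average over $m$. This defect
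exceeds $n\eta$ with probability at most $2\eta'/\eta$. Hence
$$I(U;\bA)\le H(M)+I(U;\bA|M)\le
n\eta'+nR+\frac{2\eta'}{\eta}\,n\ln|\calA|\le n(R+\gamma).$$

Next choose $\tau$ with $\tau\ln|\calA|\le\eta/2$. Every keyed input has
$I(U;\bB)\le I(U;\bZ)+H(\bB|\bZ,\calT)\le I(U;\bZ)+n\eta/2$. Therefore a PMF
that is $(R,\eta)$--poor for $W$ is $(R,\eta/2)$--poor for $W_\tau$. Take
$\theta_0$ from Lemma \ref{fine} for the parameters
$R+\gamma,\eta',\gamma,\tau$, and fix a positive
$\theta<\min\{\eta'/2,\theta_0/3,\epsilon/13,1/4\}$.

Let $\{P_m\}$ be the given family and let $\mu_m=P_mW_\tau$. Lemma
\ref{coarse}, applied to $W_\tau$, divides the family into at most
$\exp\{e^{n(R+2\gamma)}\}$ classes, in each of which
$D(\mu_m\|Q)\le n\theta^2$ for a common $Q$. Consider one class. By
(\ref{pos}) and Markov's inequality,
\begin{equation}\label{upper}
\mu_m\{\bb:\ \mu_m(\bb)>e^{n\theta}Q(\bb)\}\le2\theta.
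\end{equation}
Select members of the class one at a time. Let $\calS$, initially empty, be
the set of $\bb$ at which some selected member has
$\mu_m(\bb)\ge\theta Q(\bb)$. If a member has $\mu_m(\calS^c)>4\theta$,
select it. By (\ref{upper}), the part of $\calS^c$ on which
$\theta Q\le\mu_m\le e^{n\theta}Q$ has $\mu_m$--probability at least
$\theta$. Each selection thus increases $Q(\calS)$ by at least
$\theta e^{-n\theta}$, and the process stops after at most
$e^{n\theta}/\theta\le e^{n\eta'}$ selections.

The average $\bar P$ of the selected inputs is then
$(R+\gamma,\eta')$--poor, and $\bar PW_\tau\ge\theta^2e^{-n\theta}Q$ on
$\calS$. By (\ref{upper}), every member of the class satisfies
$\mu_m\le e^{3n\theta}\bar PW_\tau$ outside a set of $\mu_m$--probability at
most $6\theta$. So $\mu_m$ is within $6\theta$, in $L_1$ distance, of
$f_m\cdot\bar PW_\tau$ for some $0\le f_m\le e^{n\theta_0}$. Passing both
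through $W'$ shows that $P_mW$ is within $6\theta$ of
$({\sf T}f_m)\cdot\bar PW$, where ${\sf T}$ is the operator of $\bar P$. By
Lemma \ref{fine}, $P_mW$ is within $6\theta+3e^{-n\theta_0}<\epsilon/2$ of
$\hat f\cdot\bar PW$ for some $\hat f\in\calF$. Different members need
different functions $\hat f$, so the class has at most
$\exp\{e^{n(R+3\gamma)}\}$ members. Multiplying by the number of classes
completes the proof. \epf

\head{Proof of Theorem \ref{t4}}
Let $\gamma=\eta/7$ and $w=\lambda_1+\lambda_2+\epsilon<1$, and take
$\delta$ from Lemma \ref{cells}. For each $m$, choose a maximal collection
of disjoint $\eta$--cells of $P_m$, each of probability at most
$e^{-n(R+\gamma)}$. Let $\calG_m$ be their union.

Suppose that $P_m(\calG_m^c)\ge w$ for all $m$, and let
$P_m^\circ=P_m(\cdot|\calG_m^c)$. Then $P_m^\circ$ is
$(R+2\gamma,\delta/2)$--poor. Otherwise, some keyed input supported in
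$\calG_m^c$ would have $I(U;\bA)>n(R+2\gamma)$ and
$\Delta_{P_m}(U,\bA)\le n\delta/2+\ln(1/w)\le n\delta$. Lemma \ref{cells},
with $Q_u=P_{\bZ|U=u}$, would then give a cell $\calC'$ that contradicts
maximality. Moreover, for $m'\ne m$,
$$P_m^\circ W(\calE_m)-P_{m'}^\circ W(\calE_m)
\ge1-\frac{\lambda_1+\lambda_2}{w}\ge\epsilon.$$
Lemma \ref{count} now gives $N\le\exp\{e^{n(R+6\gamma)}\}$, contrary to the
hypothesis.

Hence some $m$ satisfies (a) with $\calG=\calG_m$. Let
$\bA\sim P_m(\cdot|\calG)$, let $L$ be the index of the cell $\calC_L$ that
contains $\bA$, and let $Q_L$ be its witness. Each value of $L$ has
probability at most $e^{-n(R+\gamma)}/(1-w)$, so $H(L)\ge nR$. Averaging
(\ref{cell}) gives
$$n\eta\ \ge\ E\ln\frac{P_mW(\bZ)}{P_m(\calC_L)Q_L(\bZ)}
\ \ge\ E\ln\frac{P_{\bZ}(\bZ)}{P_L(L)Q_L(\bZ)}\ \ge\ H(L|\bZ),$$
where the second inequality uses $P_mW\ge P_m(\calG)P_{\bZ}$ and
$P_m(\calC_l)=P_m(\calG)P_L(l)$, and the third drops a nonnegative
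divergence. This proves (b). \epf

\head{The converse parts of Theorems \ref{t1} and \ref{t3}}
Let $0\le R<\limsup_n(\ln\ln N_n)/n$. For every small $\eta>0$, Theorem
\ref{t4} applies for infinitely many $n$. In Step 1 we apply it to the
channel $P_{Z|XY}$ with $A=(X,Y)$, and in Step 3 to the channel $P_{Z|Y}$
with $A=Y$. Fix $\epsilon$ and the resulting mark $m$, and condition on
$\bA\in\calG$. The channel is unaffected, and
\begin{equation}\label{near}
D(P_{\bX}\|P_X^n)\le c_0
\end{equation}
for a constant $c_0$ independent of $n$. In Step 1 we may take
$c_0=\ln(1/(1-w))$. In Step 3 we may take $c_0=(\delta_0+\ln2)/(1-w)$,
because conditioning on a binary RV raises the average divergence in
(\ref{stealth}) by at most $\ln2$.

Let $V_t=(L,X^{t-1},Z_{t+1}^n)$, let $J$ be independent and uniform on
$\{1,\ldots,n\}$, and put $V=(V_J,J)$, $X=X_J$, $Y=Y_J$ and $Z=Z_J$. The
channel is memoryless, so $V\to(X,Y)\to Z$ is a Markov chain in Step 1, and
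$V\to Y\to(X,Z)$ is one in Step 3. The left side of (\ref{near}) is the sum
of the nonnegative terms $nH(X)-H(\bX)$ and $nD(P_{X_J}\|P_X)$, so each is
at most $c_0$. First,
\begin{equation}\label{rate}
nI(V;Z)\ge H(\bZ)-\sum_tH(Z_t|V_t)\ge I(L;\bZ)\ge n(R-\eta).
\end{equation}
Second,
\begin{eqnarray}
nI(V;X)&\le&H(\bX)-\sum_tH(X_t|V_t)+c_0\nonumber\\
&=&H(\bZ)-\sum_tH(Z_t|V_t)+I(L;\bX)-I(L;\bZ)+c_0\label{tele}\\
&\le&nI(V;Z)+n\eta+c_0,\label{constr}
\end{eqnarray}
where (\ref{tele}) is obtained by summing the identity
$$H(X_t|V_t)-H(Z_t|V_t)=H(X^t,Z_{t+1}^n|L)-H(X^{t-1},Z_t^n|L),$$
and (\ref{constr}) uses $I(L;\bX)-I(L;\bZ)\le H(L|\bZ)$. In Step 1,
requirement 1 survives the conditioning, so $Ed(X,Y)\le D$. If the encoder
is deterministic, then $L$ is a function of $\bX$, and in addition
\begin{equation}\label{det}
nI(V;X)\ge H(\bX)-H(\bX|L)=H(L)\ge nR.
\end{equation}

By the support lemma \cite{CK81}, $|\calA|+1$ values of $V$ suffice to
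preserve the PMF of $A_J$ and the entropies $H(X|V)$ and $H(Z|V)$. The joint
PMF's then lie in a fixed compact set. Let $n\to\infty$ and then $\eta\to0$
along convergent subsequences. By (\ref{rate}) and (\ref{constr}), the limit
satisfies the conditions of the theorem in question and has $I(V;Z)\ge R$.
For deterministic encoders, (\ref{det}) gives $I(V;X)\ge R$ as well. \epf

\head{Reduction of Theorem \ref{t2} to Theorem \ref{t1}}
The system with a key is a public system with covertext $(X,K)$, input
$(Y,Y')$ and output $(Z,K,Y')$. In (\ref{cap}) we may assume that $V$
contains $(K,Y')$. Indeed, adjoining this pair raises $I(V;Z,K,Y')$ by
$H(K,Y'|V)$, and raises $I(V;X,K)$ by at most that amount. Then
$$I(V;X,K)=H(K)+I(V;X|K),\qquad I(V;Z,K,Y')\le H(K)+I(V;Z|K)+R_0,$$
so (\ref{cap}) is at most the expression in Theorem \ref{t2}. Conversely,
take any PMF allowed in Theorem \ref{t2}, and adjoin to $V$ the key and an
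independent uniform $Y'$. The last inequality becomes an equality, so the
two expressions coincide. \epf

\section{Proof of the Direct Parts}

We begin with Theorem \ref{t1}. Conditions (a) and (b) may be assumed
strict, at an arbitrarily small loss of rate. To see this, note that there
are two maps from $\calX$ to $\calY$ that induce different PMF's of $Z$, by
our assumption on the channel. A random choice $V$ between them has
$I(V;X)=0<I(V;Z)$. Use this PMF with probability $\nu^2$, a zero--distortion
map with probability $\nu$, and the optimal PMF otherwise, and record the
choice in $V$. Both conditions are strict for small $\nu>0$.

\head{Generation of common randomness}
Fix a small $\delta>0$. Draw $e^{n[I(V;Z)-\delta]}$ independent codewords
from $P_V^n$, and divide them into bins of size $e^{n[I(V;X)+\delta]}$. The
encoder picks a bin uniformly, and lets $L$ be the index of the first
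codeword in it that is jointly typical with $\bX$. It sends a vector $\bY$
that is jointly typical with both. If no such codeword exists, it sets $L=0$
and sends a vector of zero distortion. The decoder lets $\hat L$ be the
index of the unique codeword jointly typical with $\bZ$.

By the standard properties of typical sequences \cite{CK81}, with
probability tending to one $L\ne0$ and the selected codeword is jointly
typical with $\bZ$. Deleting an unselected codeword does not change $\bY$,
so each codeword causes a false match with probability at most
$e^{-n[I(V;Z)-\delta/2]}$. Hence some sequence of codebooks has
$\Pr\{L=0\mbox{ or }\hat L\ne L\}\to0$. For $l\ne0$, the event $L=l$
requires that a given bin be picked and that $\bX$ be jointly typical with a
given codeword. Thus
\begin{equation}\label{flat}
\Pr\{L=l\}\le e^{-n\rho},\qquad\rho=I(V;Z)-3\delta.
\end{equation}
A deterministic encoder always uses the bin with the smallest error
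probability. Then (\ref{flat}) holds with $\rho=I(V;X)-\delta$.

\head{Generation of the tags}
Fix a large integer $q$, and draw independent uniform tags
$c_m(l)\in\{1,\ldots,q\}$. For $m\ne m'$, Hoeffding's inequality and
(\ref{flat}) show that
$$\sum_{l\ne0}\Pr\{L=l\}\cdot1\{c_m(l)=c_{m'}(l)\}\le2/q$$
fails with probability at most $\exp\{-2e^{n\rho}/q^2\}$. So for
$N=\lfloor\exp\{e^{n\rho}/q^2\}\rfloor$, some choice of tags satisfies it
for all pairs.

\head{Encoding and decoding}
The two maps above define a binary--input DMC of positive capacity. The
encoder uses it to send $c_m(L)$ in a fixed number of further symbols, with
maximal error probability at most $1/q$. The decoder accepts $m$ if the
received tag equals $c_m(\hat L)$. Both error probabilities are at most
$3/q+o(1)$. Since (b) is strict, the further symbols do not violate
requirement 1 for large $n$. The rate tends to $\rho$ when $\rho>0$. When
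the claimed capacity is zero, the tag code alone, with $N=q$, suffices. This
proves Theorem \ref{t1}, and with it the formula of Theorem \ref{t2}.

\head{Encryption}
Only the tag depends on the mark. As in \cite{M06}, we protect it with a pad
obtained by binning the key. Reserve a fixed number of additional positions,
and send constant symbols in them. Since $H(K)>0$, if enough positions are
reserved, their key sequences can be divided into $q$ bins whose
probabilities are within $\epsilon/2$ of uniform in $L_1$ distance. The bin
index is independent of the covertext and the key in all other positions.
The encoder adds it to the tag modulo $q$, and the decoder subtracts it.
With an exactly uniform pad, the PMF of $(\bY,\bY')$ would not depend on the
mark. The actual PMF's are therefore within $\epsilon$ of each other. This
completes the proof of Theorem \ref{t2}.

\head{Stealth}
Mix the optimal PMF of Theorem \ref{t3} with a small amount of the PMF in
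its hypothesis, and record the choice in $V$. Both are innocent, so the
choice is independent of $X$, and we may assume $I(V;X)<I(V;Z)$. Take $\rho$
strictly between these two numbers, and draw $e^{n\rho}$ codewords from
$P_V^n$. The encoder picks a uniform index $L$ and passes its codeword
through $P_{Y|V}$. Averaged over codebooks, the error probability in
decoding $L$ tends to zero because $\rho<I(V;Z)$. The divergence
$D(P_{\bX}\|P_X^n)$ also tends to zero, because $\rho>I(V;X)$ \cite{HK13}.

For the tag, draw $q$ such codebooks of a large fixed length, and send a
uniformly chosen word of codebook number $c_m(L)$ in the same way. For some
choice of these codebooks, every tag has error probability at most $1/q$ and
divergence at most $\delta_0/2$. The chain rule and the convexity of the
divergence now give (\ref{stealth}) for large $n$. The error analysis is as
above. Letting $\rho$ approach $I(V;Z)$ completes the proof of Theorem
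\ref{t3}.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\it Proof of Lemma \ref{dict}.}
For densities $\rho$ and $p$, let
${\sf J}(\rho\|p)=\int\rho\,|\nabla\ln(\rho/p)|^2$ be the relative Fisher
information. We use four known facts.
\begin{itemize}
\item[(F1)] Let $\psi$ be smooth and convex, with $|\nabla\psi|\le c$. Its
Moreau envelope
$\tilde\psi(g)=\min_{g'}\{\psi(g')+|g-g'|^2/(2\kappa)\}$ satisfies
$0\le\psi-\tilde\psi\le\kappa c^2/2$. Its gradient is
$(1/\kappa)$--Lipschitz, and the minimizer $g'$ satisfies
$\nabla\tilde\psi(g)=\nabla\psi(g')=(g-g')/\kappa$ \cite[Ch.~12]{BC17}. By
the inverse function theorem, $\tilde\psi$ is smooth.
\item[(F2)] Let $\tilde p$ be a smooth positive density with
$\nabla\ln\tilde p$ Lipschitz. The diffusion
$dG_t=\nabla\ln\tilde p(G_t)\,dt+\sqrt2\,d{\sf B}_t$, where ${\sf B}$ is a
Brownian motion, leaves $\tilde p$ invariant. The density $\rho_t$ of $G_t$
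satisfies
$\int_0^T{\sf J}(\rho_t\|\tilde p)\,dt\le D(\rho_0\|\tilde p)$
\cite[Sec.~5.2]{BGL14}.
\item[(F3)] The convolution $p$ of a compactly supported probability measure
with a standard Gaussian satisfies a logarithmic Sobolev inequality: there
is $c<\infty$ with $D(\rho\|p)\le c\,{\sf J}(\rho\|p)$ for all $\rho$
\cite{BGMZ18}. A product of densities satisfies it with the largest constant
of its factors \cite[Sec.~5.2]{BGL14}.
\item[(F4)] If $f$ is a Lipschitz function of a standard Gaussian vector,
and $f_i$ is the part of degree $i$ in its Hermite expansion, then
$\sum_ii\,Ef_i^2=E|\nabla f|^2$ \cite[Sec.~2.7]{BGL14}.
\end{itemize}
We will choose constants $\zeta,\beta,\kappa,\sigma,r$, in this order,
independently of $n$ and $P$. Here $o(1)$ denotes terms that vanish as
$\kappa\to0$ for fixed $\beta$, uniformly in $n$ and $P$.

\head{Smoothing the output}
Let $k=|\calZ|$. Let $\chi(\bz)\in\{0,1\}^{nk}$ be the concatenation of the
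indicator vectors of $z_1,\ldots,z_n$, so that $|\chi(\bz)|^2=n$. Let
$\beta\ge1$, and let $\varphi$ be the standard Gaussian density on
$\mathbb{R}^{nk}$. Define the reference law
$$p(\ba,\bz,g)=P(\ba)W(\bz|\ba)\varphi(g-\beta\chi(\bz)).$$
Its last marginal is $p(g)=\varphi(g)e^{\psi(g)}$, where
$$\psi(g)=\ln\sum_{\bz}PW(\bz)
\exp\{\beta\langle g,\chi(\bz)\rangle-\beta^2n/2\}$$
is convex. The gradient $v=\nabla\psi$ is the mean of $\beta\chi(\bz)$ under
$p(\bz|g)$, and the Hessian is its covariance matrix. Hence
\begin{equation}\label{div}
|v|\le\beta\sqrt n,\qquad{\rm div}\,v=\beta^2n-|v|^2.
\end{equation}
Let $\tilde\psi$ be the envelope in (F1), let $\tilde v=\nabla\tilde\psi$,
and let $\tilde p$ be the density proportional to $\varphi e^{\tilde\psi}$.
With $b=\kappa\beta^2n/2$, we have $e^{-b}p\le\tilde p\le e^bp$. Convexity
gives $\langle v(g)-v(g'),g-g'\rangle\ge0$. At the minimizer $g'$, this
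reads $\langle v-\tilde v,\tilde v\rangle\ge0$, and so
\begin{equation}\label{convex}
|v-\tilde v|^2\le\langle v-\tilde v,v\rangle.
\end{equation}

\head{The keyed input}
Draw $U\in\calZ^n$ from $PW$. Start the diffusion of (F2) at
$G_0=\beta\chi(U)+\xi_0$, where $\xi_0$ is an independent standard Gaussian
vector. Let $\rho_{u,t}$ be the density of $G_t$ given $U=u$. The density of
$G_0$ is $p$, so
$$\sum_uPW(u)D(\rho_{u,0}\|\tilde p)=I(U;G_0)+D(p\|\tilde p)\le n\ln k+b.$$
By (F2) with $T=1/\kappa$, there is a time $t\in(0,T]$ at which the
functions $s_u=\nabla\ln(\rho_{u,t}/\tilde p)$ satisfy
\begin{equation}\label{fisher}
E|s_U(G_t)|^2\le\kappa(n\ln k+b)=n\,o(1).
\end{equation}
Put $G=G_t$. Draw $(\bA,\tilde\bZ)$ from $p(\ba,\bz|G)$, conditionally
independently of everything else given $G$. This defines $(U,\bA)$.

Since $p\le e^b\tilde p$ and $\tilde p$ is invariant, the density of $G$ is
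at most $e^b\tilde p\le e^{2b}p$. So the law of $(\bA,\tilde\bZ,G)$ has
divergence at most $2b$ from the reference law. In particular,
$D(P_{\bA}\|P)\le2b=n\,o(1)$. Under the reference law,
$\Omega=G-\beta\chi(\tilde\bZ)$ is standard Gaussian and independent of
$\tilde\bZ$. The variational formula for the divergence gives
$Ef\le2b+\ln E_pe^f$. Apply it to $f=|\Omega|^2/4$, and to the best positive
multiple of $-\langle\beta\chi(\tilde\bZ),\Omega\rangle$, to get
\begin{equation}\label{noise}
E|\Omega|^2\le8b+2nk,\qquad
-E\langle\beta\chi(\tilde\bZ),\Omega\rangle\le\beta^2n\sqrt{2\kappa}.
\end{equation}

\head{The defect}
We have $\nabla\ln\rho_{u,t}(g)=s_u(g)+\tilde v(g)-g$. Integration by parts
gives $E\,{\rm div}\,v=-E\langle v,s_U+\tilde v-G\rangle$, with all
functions evaluated at $G$. It is justified because $v$ and its derivatives
are bounded and $\nabla\rho_{u,t}$ is integrable. Therefore
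\begin{eqnarray}
E|v-\tilde v|^2&\le&E\langle v-\tilde v,v\rangle\nonumber\\
&=&\beta^2n-E\langle v,G\rangle+E\langle v,s_U\rangle\nonumber\\
&=&-E\langle\beta\chi(\tilde\bZ),\Omega\rangle+E\langle v,s_U\rangle
\ \le\ n\,o(1),\label{score}
\end{eqnarray}
where the first line is (\ref{convex}), the second uses (\ref{div}), the
third uses $v(G)=E[\beta\chi(\tilde\bZ)|G]$, and the last step uses
(\ref{noise}), (\ref{fisher}) and the Cauchy--Schwarz inequality.

Given $(U,\bA)=(u,\ba)$, the density of $G$ is proportional to
$p(g|\ba)\rho_{u,t}(g)/p(g)$. Its Fisher information relative to $p(g|\ba)$,
averaged over $(u,\ba)$, is thus $E|s_U+\tilde v-v|^2$. This is $n\,o(1)$ by
(\ref{fisher}) and (\ref{score}). The density $p(g|\ba)$ is a product, each
factor of which is one of $|\calA|$ fixed Gaussian mixtures on
$\mathbb{R}^k$. So (F3) holds for it with a constant that depends only on
$W$ and $\beta$, and we obtain
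$$D(P_{\tilde\bZ|U\bA}\|W|P_{U\bA})\le
D(P_{G|U\bA}\|p_{G|\bA}|P_{U\bA})\le n\,o(1).$$
The first inequality is data processing through $p(\bz|\ba,g)$. Lemma
\ref{couple} now gives a true output $\bZ$ with
$Ed_H(\bZ,\tilde\bZ)\le n\,o(1)$ and $I(U;\bZ)\ge I(U;\tilde\bZ)-n\,o(1)$.
Since $p(\ba|\bz,g)=p(\ba|\bz)$, the chain $U\to\tilde\bZ\to\bA$ is Markov,
and $I(U;\bA)\le I(U;\tilde\bZ)$. Consequently
\begin{equation}\label{defect}
\Delta_P(U,\bA)\le n\,o(1).
\end{equation}

\head{The dictionary}
The drift $\tilde v(g)-g$ is Lipschitz with constant $\Lambda=1+1/\kappa$.
Take $\sigma>0$ with $T/\sigma$ an integer. In the integral form of the
diffusion, replace ${\sf B}_{t'}$ by
${\sf B}_{\sigma\lfloor t'/\sigma\rfloor}$ for all $t'$, and let $G'$ be the
resulting solution at time $t$. Gr\"onwall's inequality, applied to $L_2$
norms, gives
$$E|G-G'|^2\le2nk\sigma e^{2\Lambda T}.$$
Let $\xi$ consist of $\xi_0$ and the normalized Brownian increments. It is a
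standard Gaussian vector of dimension $n'=nk(1+T/\sigma)$, independent of
$U$. Given $U=u$, the vector $G'$ is a function of $\xi$. By Gr\"onwall's
inequality again, this function is Lipschitz with constant
$\Lambda'=(1+\sqrt{2T})e^{\Lambda T}$, which does not depend on $n$.

Clip each coordinate of $G'/\beta$ to $[0,1]$. This increases neither its
Lipschitz constant nor its distance from the corresponding coordinate of
$\chi(\tilde\bZ)$. Truncate its Hermite expansion at degree $r$. By (F4),
the mean square error is at most $\Lambda'^2/r$. At most $\ell=(n'+1)^r$
coefficients remain in the orthonormal Hermite basis, each in $[-1,1]$.
Round them toward zero to multiples of $(r\ell)^{-1/2}$, with mean square
error at most $1/r$. The resulting polynomial map $\Phi_u$ belongs to a set,
independent of $P$, whose size has logarithm at most
$nk\ell\ln(2\sqrt{r\ell}+1)$. This is bounded by a polynomial in $n$. Adding
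up the four errors, the first of which comes from (\ref{noise}),
\begin{equation}\label{errors}
E|\chi(\tilde\bZ)-\Phi_U(\xi)|^2\le4n\left[4\kappa+\frac{2k}{\beta^2}
+2k\sigma e^{2\Lambda T}+\frac{k(\Lambda'^2+1)}{r}\right].
\end{equation}
Let $\hat\bZ$ pick, in each of the $n$ blocks of $\Phi_U(\xi)$, the first
largest coordinate. A block in which $\hat\bZ$ and $\tilde\bZ$ disagree
contributes at least $1/2$ to the squared distance in (\ref{errors}).

Fix $\zeta\in(0,1)$ with $\zeta\ln(k/\zeta)-\ln(1-\zeta)\le\delta/2$. Choose
$\beta$ large, then $\kappa$ small, then $\sigma$ small and $r$ large. By
(\ref{defect}), (\ref{errors}) and the bound on $Ed_H(\bZ,\tilde\bZ)$, we
can arrange that $\Delta_P(U,\bA)\le n\delta/2$ and
$Ed_H(\bZ,\hat\bZ)\le n\zeta$. Let $W_0$ be the DMC that replaces each
letter, with probability $\zeta$, by a uniform letter, and let
$Q_u=P_{\hat\bZ|U=u}W_0$. This PMF is determined by $\Phi_u$, so the
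possible $Q_u$ form a set $\calD_n$ of the required size. Finally, by data
processing,
\begin{eqnarray*}
\sum_uP_U(u)D(P_{\bZ|U=u}\|Q_u)
&\le&E\ln\frac{P_{\bZ|\hat\bZ U}(\bZ|\hat\bZ,U)}{W_0(\bZ|\hat\bZ)}\\
&\le&-E\ln W_0(\bZ|\hat\bZ)\\
&\le&n\left[\zeta\ln\frac k\zeta-\ln(1-\zeta)\right]\ \le\ \frac{n\delta}2.
\end{eqnarray*}
This proves (\ref{key}). \epf

\end{document}
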